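\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=23cm, width=16cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Monotone convergence in Ulam's problem]
{Loop equations and monotone convergence in Ulam's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell_n$ be the expected length of the longest increasing subsequence of a uniform
random permutation of $n$ letters. We prove that $\ell_n/\sqrt n$ is strictly increasing and that
$(\ell_n-2\sqrt n)/n^{1/6}$ is strictly decreasing, for all $n\geq1$.
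We also prove that $0<\ell_n-2\sqrt n-\mu n^{1/6}<2$ for every~$n$, where $\mu=-1.7710\ldots$ is the mean of
the GUE Tracy--Widom distribution.
The proofs use a discrete loop equation for the Plancherel measure and a submartingale of the
Plancherel growth process. They give an elementary derivation of the exponent~$1/6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section1}

In this paper we study Ulam's problem on longest increasing subsequences for permutations of a fixed finite size.
The limit of large size is well understood through its connection with random matrices.
Our aim is to show that the first two terms of the known asymptotic formula for the mean are approached
monotonically, and that they determine the mean within an explicit constant for every size.

We begin with the definitions and the earlier results.
Let $L_n$ be the maximal length of an increasing subsequence of a uniform random permutation of $\{1,\dots,n\}$. Put
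\beq
\ell_n:=\E L_n,\qquad \chi_n:=\frac{\ell_n-2\sqrt n}{n^{1/6}},\qquad n\geq1,
\eeq
and $\ell_0:=0$. The problem of estimating $\ell_n$ was raised by Ulam~\cite{Ulam}.
Baer and Brock~\cite{BB} computed $\ell_n$ for $n\leq36$ and conjectured that $\ell_n\sim2\sqrt n$.
Hammersley~\cite{Ham} proved that $\ell_n/\sqrt n$ converges. That the limit equals~$2$ follows from the works of
Logan and Shepp~\cite{LS} and of Vershik and Kerov~\cite{VK1}.
The next term was studied numerically by Odlyzko and Rains~\cite{OR} and determined by Baik, Deift and Johansson.

\smallskip

\noindent {\bf Theorem A} (\cite[Theorem 1.2]{BDJ}). The sequence $\chi_n$ converges to the mean
\beq
\mu=-1.77108\ldots
\eeq
of the GUE Tracy--Widom distribution.

\smallskip

Corrections to the Tracy--Widom limit were studied in~\cite{BaJe,FM}, and Bornemann~\cite{Bor} derived,
under an analytic hypothesis, a full expansion beginning with $\ell_n=2\sqrt n+\mu n^{1/6}+\frac12+O(n^{-1/6})$.
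For probabilistic estimates of the order of the second term see~\cite{BoJa,CG}.
These results concern large~$n$ and involve unspecified constants.
The classical estimate valid for all~$n$ is the one of Vershik and Kerov~\cite{VK2} and Pilpel~\cite{Pil}:
\beq\label{VKP}
\ell_n-\ell_{n-1}\leq \frac1{\sqrt n},\qquad\text{hence}\qquad \ell_n\leq\sum_{j=1}^n\frac1{\sqrt j}<2\sqrt n .
\eeq
It does not detect the term of order $n^{1/6}$.

The computed values (see Appendix~\ref{appendixB}) suggest that both $\ell_n/\sqrt n$ and $\chi_n$ are monotone from $n=1$ on.
Neither Hammersley's subadditivity argument nor an asymptotic expansion can decide this for all~$n$, and
to our knowledge both questions have remained open. The next two theorems answer them.

\begin{theorem}\label{thm1}
The sequence $\ell_n/\sqrt n$, $n\geq1$, is strictly increasing.
\end{theorem}

\begin{theorem}\label{thm2}
The sequence $\chi_n=(\ell_n-2\sqrt n)/n^{1/6}$, $n\geq1$, is strictly decreasing.
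\end{theorem}

Since $\chi_1=-1$, Theorem~\ref{thm2} and Theorem~A have the following consequence.

\begin{cor}\label{cor1}
For every $n\geq1$,
\beq\label{sharp}
2\sqrt n-|\mu|\,n^{1/6}<\ell_n\leq 2\sqrt n-n^{1/6},
\eeq
and both coefficients of $n^{1/6}$ are best possible.
\end{cor}

The lower bound in~\eqref{sharp} is in fact accurate up to a bounded error.

\begin{theorem}\label{thm3}
For every $n\geq1$,
\beq\label{two}
0<\ell_n-2\sqrt n-\mu\,n^{1/6}<2 .
\eeq
\end{theorem}

For example, for $n=10^6$ we get $1982.28<\ell_n<1984.29$, whereas the sum in~\eqref{VKP} is about $1998.5$.

Let us explain the method. The functions $2\sqrt n+Cn^{1/6}$ are the solutions of the scaling
equation $6n\ell'-\ell=4\sqrt n$. We therefore introduce the {\it defect}
\beq\label{defect}
\e_n:=4\sqrt n+\ell_n-6n(\ell_n-\ell_{n-1})
\eeq
and estimate it directly. By Schensted's theorem, $L_n$ is distributed as the first row of a random Young diagram.
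We encode the other rows by a rational function~$Y$. A loop equation then expresses $\e_n$ through
the value and the derivative of~$Y$ at the end of the first row.
Comparing this derivative with finite differences reduces the problem to the value alone, which turns out to
be a submartingale with increments of mean square one.
Theorem~A is needed only for the value of the limit of~$\chi_n$.
Without it, our argument still proves that $\ell_n=2\sqrt n-cn^{1/6}+O(1)$ for some constant $c>0$.

Several ingredients come from earlier work. The function~$Y$ and its partial fractions are due to Kerov~\cite{Ker1,Ker2}.
Moving a box in the first row is the idea behind the proof of~\eqref{VKP} in~\cite{VK2}.
Our loop equation is a variant, with the size and the first row fixed, of the discrete loop equations of
Nekrasov~\cite{Nek} and of Borodin, Gorin and Guionnet~\cite{BGG}, which play for random partitions the role of the
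Virasoro constraints of matrix models.
We also mention that monotonicity in the dimension was recently proved for the moments of the Laguerre
unitary ensemble~\cite{BD,Hut}. Those proofs rest on closed recurrences for linear statistics,
and we know of no such recurrence for~$\ell_n$.

\smallskip

The plan of the paper is the following. In \S\,\ref{section2} we review the Plancherel measure and Kerov's formulas.
In \S\,\ref{section3} we derive the loop equation and prove Theorem~\ref{thm1}.
Theorem~\ref{thm2} is proved in \S\,\ref{section4} and Theorem~\ref{thm3} in \S\,\ref{section5}.
We end with some remarks in \S\,\ref{section6}.
The appendices contain an elementary inequality and the values of $\ell_n$ for $n\leq16$.

\section{Review on the Plancherel measure and Kerov's formulas}\label{section2}
In this section we fix the notation and collect the standard facts that we use.
General references are~\cite{Ker1,Ker2,Rom}.

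\subsection{Review on Kerov's formulas}
We identify a partition~$\nu$ with its Young diagram. We write $|\nu|$ for its size and $H(\nu)$ for the product of its hook lengths.
The box in row~$i$ and column~$j$ has content $c(\Box)=j-i$.
The contents $x_i$ of the boxes that can be added to~$\nu$ and the contents $y_i$ of those that can be removed are
interlacing integers:
\beq\label{interlace}
\nu_1=x_1>y_1>x_2>\dots>y_m>x_{m+1}.
\eeq
Below, $x$ runs through the $x_i$ and $y$ through the~$y_i$, and $\nu+x$, $\nu-y$ denote the resulting partitions. Define
\beq\label{defY}
Y_\nu(z):=\frac{\prod_x(z-x)}{\prod_y(z-y)}=z\prod_{\Box\in\nu}\biggl(1-\frac1{(z-c(\Box))^2}\biggr).
\eeq
Kerov's formulas~\cite{Ker1,Ker2} read
\begin{align}
\frac1{Y_\nu(z)}&=\sum_x\frac{p_x}{z-x}, & p_x&=p_x(\nu):=\frac{H(\nu)}{H(\nu+x)},\label{kerov1}\\
Y_\nu(z)&=z-\sum_y\frac{q_y}{z-y}, & q_y&=q_y(\nu):=\frac{H(\nu)}{H(\nu-y)}.\label{kerov2}
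\end{align}
Expanding at $z=\infty$ one gets
\beq\label{sums}
\sum_xp_x=1,\qquad \sum_yq_y=|\nu|.
\eeq
We see from~\eqref{defY} and~\eqref{kerov2} that
\beq\label{shape}
Y_\nu(\nu_1)=0,\qquad Y_\nu'\geq1\quad\text{and}\quad Y_\nu''\leq0\quad\text{on }[\nu_1,\infty).
\eeq

\subsection{Review on the Plancherel growth process}
The {\it Plancherel measure} on partitions of~$n$ is $M_n(\lambda):=n!/H(\lambda)^2$. We denote its expectation by~$\E_n$.
By Schensted's theorem~\cite{Sch} and the hook length formula,
\beq\label{schensted}
\ell_n=\E_n\lambda_1 .
\eeq
The {\it Plancherel growth process} is the Markov chain that adds one box to~$\lambda$, producing a
partition $\widehat\lambda$ with probability $H(\lambda)/H(\widehat\lambda)$.
It follows from~\eqref{sums} that these probabilities add up to one, and that $\widehat\lambda$ has law $M_{n+1}$ when
$\lambda$ has law~$M_n$.

\section{The loop equation and the proof of Theorem~\ref{thm1}}\label{section3}
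In this section we derive the exact identities on which the paper is based, and we deduce Theorem~\ref{thm1}.

Write a partition as $\lambda=(L,\nu)$, where $L=\lambda_1$ and $\nu=(\lambda_2,\lambda_3,\dots)$. Thus $L\geq\nu_1$, and
the empty partition is $(0,\emptyset)$. From now on $Y$, $x$, $y$, $p_x$ and $q_y$ refer to~$\nu$. Put
\beq
b=b(\lambda):=Y(L),\qquad B=B(\lambda):=Y(L+1).
\eeq
By~\eqref{shape} we have $b\geq0$ and $B\geq b+1$. Moreover, $b=0$ if and only if $\lambda_1=\lambda_2$.

\begin{lemma}\label{lemhook}
We have
\beq\label{hookratios}
\frac{H(L,\nu)}{H(L+1,\nu)}=\frac1B,\qquad
\frac{H(L,\nu)}{H(L,\nu+x)}=p_x\,\frac{L-x}{L+1-x}\quad(x<L).
\eeq
\end{lemma}
\begin{proof}
The pair $(L,\nu+x)$ is a partition exactly when $x<L$. Adding this box changes only one hook length in the first row of~$\lambda$,
from $L-x$ to $L+1-x$. This proves the second formula. By iterating it we find
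\[
H(L,\nu)=H(\nu)\,L!\prod_{\Box\in\nu}\frac{L+1-c(\Box)}{L-c(\Box)} .
\]
The first formula now follows from~\eqref{defY}.
\end{proof}

The ratios~\eqref{hookratios} are the transition probabilities of the growth process.
The last expression in~\eqref{hookratios} vanishes for $x=L$, so this value need not be excluded from sums.

\begin{lemma}\label{lemshift}
Let $n\geq1$, and let $F$ be a function on the partitions of~$n$ with $b>0$. Then
\beq\label{shift}
\E_n\bigl[b^2F(L,\nu)\,\one_{b>0}\bigr]=n\,\E_{n-1}\bigl[F(L+1,\nu)\bigr].
\eeq
In particular, with $e_n:=\E_nb$,
\beq\label{moments}
\E_nb^2=n,\qquad e_n=n\,\E_{n-1}\bigl[B^{-1}\bigr]=n(\ell_n-\ell_{n-1}),\qquad e_n\leq\sqrt n .
\eeq
\end{lemma}
\begin{proof}
The map $(L,\nu)\mapsto(L+1,\nu)$ is a bijection from the partitions of $n-1$ to the partitions of~$n$ with $b>0$.
We have $b(L+1,\nu)=B(L,\nu)$, and by Lemma~\ref{lemhook},
\beq\label{weights}
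M_n(L+1,\nu)=\frac{n}{B(L,\nu)^2}\,M_{n-1}(L,\nu).
\eeq
This gives~\eqref{shift}. For~\eqref{moments}, take $F=1$ and $F=1/b$, recall that the first row grows with probability $1/B$,
and apply the Cauchy--Schwarz inequality.
\end{proof}

The inequality in~\eqref{moments} is~\eqref{VKP}. To go further we move a box in the other rows.

\begin{prop}[Loop equation]\label{proploop}
For $n\geq1$ we have
\beq\label{loop}
\ell_n=2e_n-K_n,\qquad\text{where}\quad
K_n:=\E_n\bigl[Y'(L)\,\one_{b>0}\bigr]=n\,\E_{n-1}\biggl[\frac{Y'(L+1)}{B^2}\biggr].
\eeq
Consequently, the defect~\eqref{defect} is given by
\beq\label{defect2}
\e_n=4(\sqrt n-e_n)-K_n .
\eeq
\end{prop}
\begin{proof}
The two expressions for $K_n$ agree by~\eqref{shift}. By~\eqref{sums},
\[
n-\ell_n=\E_n|\nu|=\E_n\sum_yq_y .
\]
The right-hand side is a sum over the partitions of~$n$ with a marked removable box outside the first row.
We index it by the partition $(L,\nu)$ of $n-1$ that is left after removing this box, and by the content $x<L$ of the box.
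Since $q_x(\nu+x)=1/p_x(\nu)$, Lemma~\ref{lemhook} gives
\[
n-\ell_n=\sum_{(L,\nu)}\sum_{x<L}\frac{M_n(L,\nu+x)}{p_x}
=n\,\E_{n-1}\sum_xp_x\biggl(1-\frac1{L+1-x}\biggr)^2 .
\]
By~\eqref{sums}, \eqref{kerov1} and the derivative of~\eqref{kerov1}, the last sum equals $1-2/B+Y'(L+1)/B^2$.
This proves~\eqref{loop}. Formula~\eqref{defect2} follows because $\e_n=4\sqrt n+\ell_n-6e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $n\geq2$ and $\Delta:=\ell_n-\ell_{n-1}=\E_{n-1}[B^{-1}]>0$. Since $Y'(L+1)\geq1$, we have
$K_n\geq n\,\E_{n-1}[B^{-2}]\geq n\Delta^2$. So~\eqref{loop} gives $\ell_n\leq n\Delta(2-\Delta)$.
Multiplying by $\ell_n$ and using $\ell_n>1$, we get
\[
\ell_n^2<n\Delta(2\ell_n-\Delta)=n\bigl(\ell_n^2-\ell_{n-1}^2\bigr).
\]
This is the inequality $\ell_{n-1}^2/(n-1)<\ell_n^2/n$.
\end{proof}

\begin{remark}
Deleting an entry of a permutation lowers $L_n$ exactly when this entry belongs to every longest increasing subsequence.
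Hence $e_n$ is the expected number of such entries, and~\eqref{loop} shows that it exceeds $\ell_n/2$.
\end{remark}

We next describe the evolution of~$b$ under the growth process. Write $\widehat b:=b(\widehat\lambda)$.

\begin{prop}\label{propmart}
If $b>0$, then $\E[\,\widehat b\mid\lambda]=b$. If $b=0$, then $\widehat b=B$ with probability $1/B$, and
$\widehat b=0$ otherwise. Moreover, if $\lambda$ has law $M_n$ with $n\geq0$, then
\beq\label{QV}
\E_n\biggl[\frac{(B-b)^2}{B}\biggr]\leq\E\bigl[(\widehat b-b)^2\bigr]=1 .
\eeq
\end{prop}
\begin{proof}
With probability $1/B$ the first row grows, and then $\widehat b=B$.
If $b=0$, any other step preserves the equality $\lambda_1=\lambda_2$.
If $b>0$, then every $x$ is smaller than~$L$, and by~\eqref{defY} adding $x$ to~$\nu$ multiplies $b$ by $1-(L-x)^{-2}$.
Using~\eqref{hookratios} and~\eqref{kerov1} we obtain
\[
\E[\,\widehat b\mid\lambda]=1+b\sum_xp_x\biggl(1-\frac1{L-x}\biggr)=1+b-\frac b{Y(L)}=b .
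\]
In both cases $b\,\E[\,\widehat b-b\mid\lambda]=0$. Therefore
$\E[(\widehat b-b)^2]=\E_{n+1}b^2-\E_nb^2=1$ by~\eqref{moments}.
The left-hand side of~\eqref{QV} is the part of this expectation that comes from steps in the first row.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{section4}
In this section we bound $K_n$ from above, and hence the defect from below.

Fix $n\geq1$ and put $\sigma:=\sqrt n$. For $t\geq0$ define
\beq\label{gh}
g(t):=\frac{\sigma^2}{\sigma+t},\qquad h(t):=\frac{t^2}{\sigma+t}=\frac{t^2}{n}\,g(t)=t-\sigma+g(t).
\eeq
Both functions are convex, $g$ is decreasing and $h$ is increasing. On partitions of any size, and always with this
value of~$\sigma$, define
\beq
J:=g(b)-g(B)=\frac{\sigma^2(B-b)}{(\sigma+b)(\sigma+B)} .
\eeq
By~\eqref{shift} we have $\E_{n-1}g(B)=\E_nh(b)$. Hence
\beq\label{Jprev}
\E_{n-1}J=\sigma-e_n+A_n,\qquad A_n:=\E_{n-1}g(b)-\E_ng(b).
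\eeq
When $b>0$ we have $L-1\geq\nu_1$, and we write $b_-:=Y(L-1)\geq0$.

\begin{lemma}\label{lemupper}
If $b>0$, then
\beq\label{upperY}
Y'(L)\leq\frac{2b^2}{n}\bigl(g(b_-)-g(b)\bigr)+2J .
\eeq
\end{lemma}
\begin{proof}
Put $D_-:=b-b_-$ and $D_+:=B-b$. Since $L-y\geq2$ for all~$y$, the positive measure
\[
\tau:=\delta_0+\sum_y\frac{q_y}{(L-y)^2}\,\delta_{1/(L-y)}
\]
is supported in $[0,\frac12]$. By~\eqref{kerov2},
\[
Y'(L)=\int d\tau,\qquad D_\pm=\int\frac{d\tau(t)}{1\pm t},\qquad \frac{D_-+D_+}2=\int\frac{d\tau(t)}{(1-t)(1+t)} .
\]
The function $1/(1-t)$ increases and $1/(1+t)$ decreases. So Chebyshev's integral inequality gives
$Y'(L)(D_-+D_+)/2\leq D_-D_+$, that is,
\beq\label{harmonic}
Y'(L)\leq\frac2{D_-^{-1}+D_+^{-1}} .
\eeq
Now put $\alpha_-:=D_-/(\sigma+b_-)$ and $\alpha_+:=D_+/(\sigma+B)$. Since $b_-=b-D_-$ and $B=b+D_+$, we have
\[
\alpha_-^{-1}+\alpha_+^{-1}=(\sigma+b)\bigl(D_-^{-1}+D_+^{-1}\bigr).
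\]
By the Cauchy--Schwarz inequality, $(\sigma+b)^2\leq(b^2\alpha_-+\sigma^2\alpha_+)(\alpha_-^{-1}+\alpha_+^{-1})$.
So the right-hand side of~\eqref{harmonic} is at most $2(b^2\alpha_-+\sigma^2\alpha_+)/(\sigma+b)$.
This is the right-hand side of~\eqref{upperY}.
\end{proof}

\begin{prop}\label{proplower}
For $n\geq17$ we have $\e_n\geq-\dfrac{11}{9\sqrt n}$.
\end{prop}
\begin{proof}
Taking the expectation of~\eqref{upperY} over $\{b>0\}$ and using~\eqref{shift}, we get
\beq\label{Kupper}
K_n\leq2\,\E_{n-1}J+2\,\E_nJ-2R_n,\qquad
R_n:=\E_n\bigl[J\,\one_{b=0}\bigr]=\E_n\biggl[\frac{\sigma B}{\sigma+B}\,\one_{b=0}\biggr].
\eeq

We first estimate $\E_nJ$. By~\eqref{shift}, $\E_ng(B)=\frac n{n+1}\E_{n+1}h(b)$.
By Proposition~\ref{propmart} and Jensen's inequality, $\E_{n+1}h(b)\geq\E_nh(b)$.
Also $h(t)\leq\frac14(t+t^2/\sigma)$, so $\E_nh(b)\leq\sigma/2$ by~\eqref{moments}. Therefore
\beq\label{Jnext}
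\E_nJ=\sigma-e_n+\E_nh(b)-\frac n{n+1}\,\E_{n+1}h(b)\leq\sigma-e_n+\frac{\sigma}{2(n+1)} .
\eeq

Next we estimate $A_n-R_n$, using one step $\lambda\to\widehat\lambda$ of the growth process with $\lambda$ of law $M_{n-1}$.
We have $A_n=\E[g(b)-g(\widehat b)]$. By Proposition~\ref{propmart} and Jensen's inequality, the partitions with $b>0$
make a nonpositive contribution. Hence
\beq\label{Abound}
A_n\leq\E_{n-1}\biggl[\frac{g(0)-g(B)}B\,\one_{b=0}\biggr]=\E_{n-1}\biggl[\frac\sigma{\sigma+B}\,\one_{b=0}\biggr].
\eeq
Suppose that $b=0$, so that $x_1=L$. With probability $1-1/B$ a box $x\neq x_1$ is added to~$\nu$, and
$x\leq L-2$ by~\eqref{interlace}. In this case $\widehat b=0$, and
$B(\widehat\lambda)=B\cdot(1-(L+1-x)^{-2})$ lies between $\frac89B$ and~$B$. Hence
\beq\label{Rbound}
R_n\geq\frac89\,\E_{n-1}\biggl[\frac{\sigma(B-1)}{\sigma+B}\,\one_{b=0}\biggr].
\eeq
The maximum of $(17-8t)t^4/9$ on $t>0$ is attained at $t=1.7$ and is less than $16/5$.
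Since $B\geq1$, it follows from~\eqref{Abound} and~\eqref{Rbound} that
\[
A_n-R_n\leq\E_{n-1}\biggl[\frac{\sigma(17-8B)}{9(\sigma+B)}\,\one_{b=0}\biggr]
\leq\frac{16\,\sigma}{5(\sigma+1)}\,\E_{n-1}\bigl[B^{-4}\bigr].
\]
By concavity, $Y(L+2)\leq2B-b\leq2B$. Applying~\eqref{weights} twice, we find
\[
\E_{n-1}\bigl[B^{-4}\bigr]\leq4\,\E_{n-1}\biggl[\frac1{B^2\,Y(L+2)^2}\biggr]
=\frac4{n(n+1)}\sum_{(L,\nu)}M_{n+1}(L+2,\nu)\leq\frac4{n(n+1)},
\]
where the sum is over the partitions of $n-1$.

Combining these estimates with \eqref{defect2}, \eqref{Jprev}, \eqref{Kupper} and~\eqref{Jnext}, we arrive at
\[
-\e_n\leq\frac\sigma{n+1}+2(A_n-R_n)\leq\frac1{\sigma(n+1)}\biggl(n+\frac{128}{5(\sigma+1)}\biggr).
\]
For $n\geq17$ we have $\sigma+1>5.12$. The last bracket is then at most $n+5\leq\frac{11}9(n+1)$, which proves the proposition.
\end{proof}

It is convenient to rewrite the defect in terms of $d_n:=2\sqrt n-\ell_n$. A direct substitution in~\eqref{defect} gives
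\beq\label{recd}
6n(d_n-d_{n-1})-d_n=\e_n+\eta_n,\qquad \eta_n:=\frac{6\sqrt n}{(\sqrt n+\sqrt{n-1})^2},
\eeq
and for $n\geq2$ we have
\beq\label{eta}
\frac3{2\sqrt n}<\eta_n\leq\frac3{2\sqrt{n-1}} .
\eeq

\begin{proof}[Proof of Theorem~\ref{thm2}]
The table in Appendix~\ref{appendixB} shows that $\chi_1>\chi_2>\dots>\chi_{16}$.
Let $n\geq17$. We must prove that $d_{n-1}<(1-1/n)^{1/6}d_n$. This is equivalent to
\beq\label{goal}
6n(d_n-d_{n-1})-d_n>\gamma_nd_n,\qquad \gamma_n:=6n\bigl(1-(1-1/n)^{1/6}\bigr)-1 .
\eeq
By \eqref{recd}, \eqref{eta} and Proposition~\ref{proplower}, the left-hand side of~\eqref{goal} is greater than
\[
\Bigl(\frac32-\frac{11}9\Bigr)\frac1{\sqrt n}=\frac5{18\sqrt n} .
\]
The Taylor coefficients of $1-(1-t)^{1/6}=\frac16t+\frac5{72}t^2+\cdots$ are positive and decreasing. Hence
$0<\gamma_n\leq\frac5{12(n-1)}$. By Theorem~\ref{thm1}, $d_n/\sqrt n\leq d_{16}/4<3/5$. Therefore
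\[
\gamma_nd_n\leq\frac{\sqrt n}{4(n-1)}\leq\frac{17}{64\sqrt n}<\frac5{18\sqrt n} .
\]
This proves~\eqref{goal}, and with it the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{section5}
In this section we bound the defect from above and then solve the recursion~\eqref{recd}.
We keep the notation of \S\,\ref{section4}, and we put $\rho:=b/B$.
If $b>0$, then $B-b\leq b-b_-\leq b$ by concavity. So we always have $\rho\in\{0\}\cup[\frac12,1)$.

\begin{lemma}\label{lemlower}
If $b>0$, then
\beq\label{lowerY}
Y'(L)\geq\frac b2\biggl(1-\frac{b_-}B\biggr)\geq\frac b4\biggl(1-\frac{b_-^2}{b^2}\biggr)+\frac b4\bigl(1-\rho^2\bigr).
\eeq
\end{lemma}
\begin{proof}
Write $Y$ as the product of the factors $f_i(z)=(z-x_i)/(z-y_i)$, $1\leq i\leq m$, and $f_{m+1}(z)=z-x_{m+1}$.
Each ratio $t_i:=f_i(L-1)/f_i(L+1)$ lies in $[0,1]$.
For $i\leq m$ put $r:=L-x_i\geq1$ and $s:=L-y_i$. By~\eqref{interlace}, $s\geq r+1$, and so $(r+1)(s-1)\geq rs$. Thus
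\[
1-t_i=\frac{2(s-r)}{(r+1)(s-1)}\leq\frac{2(s-r)}{rs}=2\,\frac{f_i'(L)}{f_i(L)} .
\]
For $i=m+1$ the same inequality reads $2/(r+1)\leq2/r$, with $r=L-x_{m+1}$. Hence
\[
1-\frac{b_-}B=1-\prod_it_i\leq\sum_i(1-t_i)\leq\frac{2\,Y'(L)}{b} .
\]
The second inequality in~\eqref{lowerY} follows from $b_-/B=(b_-/b)\rho\leq\frac12\bigl((b_-/b)^2+\rho^2\bigr)$.
\end{proof}

Define $V_n:=\E_n[b(1-\rho^2)]$. By~\eqref{moments} we have $0\leq V_n\leq\sqrt n$.

\begin{prop}\label{propupper}
For $n\geq1$ we have
\beq
\e_n\leq\frac{19}{10}+\frac4{\sqrt n}+\frac{V_{n-1}-V_n}4 .
\eeq
\end{prop}
\begin{proof}
Taking the expectation of~\eqref{lowerY} over $\{b>0\}$ and using~\eqref{shift}, we get
\beq\label{Klower}
K_n\geq\frac14\,\E_{n-1}\Bigl[\frac nB(1-\rho^2)\Bigr]+\frac{V_n}4
=\frac14\,\E_{n-1}\Bigl[\Bigl(\frac nB+b\Bigr)(1-\rho^2)\Bigr]+\frac{V_n-V_{n-1}}4 .
\eeq
We apply Lemma~\ref{lemelem} of Appendix~\ref{appendixA} with $a=\sigma/B$, and multiply it by $B(1-\rho)$. This gives
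\[
4J-\frac14\Bigl(\frac nB+b\Bigr)(1-\rho^2)\leq\frac{19}{10}\,\frac{(B-b)^2}B .
\]
It then follows from \eqref{Klower}, \eqref{QV} and~\eqref{Jprev} that
\[
K_n\geq4(\sigma-e_n)+4A_n-\frac{19}{10}+\frac{V_n-V_{n-1}}4 .
\]
Finally, $g'\leq0$ and $g''\leq2/\sigma$. Taylor's formula and Proposition~\ref{propmart}, with $\lambda$ of law $M_{n-1}$, yield
\[
-A_n=\E\bigl[g(\widehat b)-g(b)\bigr]\leq\E\bigl[g'(b)(\widehat b-b)\bigr]+\frac1\sigma\,\E\bigl[(\widehat b-b)^2\bigr]\leq\frac1\sigma .
\]
The proposition now follows from~\eqref{defect2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The lower bound is contained in Corollary~\ref{cor1}. For the upper bound, put $\omega_k:=k!/\Gamma(k+\frac56)$.
Then $\omega_{k-1}/\omega_k=1-\frac1{6k}$ and $\omega_k\sim k^{1/6}$. Also $\omega_k\geq k^{1/6}$, by the log-convexity of~$\Gamma$.
Fix $n\geq1$, and for $k>n$ define
\[
w_k:=\frac{\omega_n}{6k\,\omega_{k-1}}=\frac{\omega_n}{\omega_{k-1}}-\frac{\omega_n}{\omega_k} .
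\]
These weights are positive and decreasing, their sum is~$1$, and $w_{n+1}=\frac1{6(n+1)}$.
Multiplying the relation~\eqref{recd} with index~$k$ by $w_k$ and summing, we get, for $N>n$,
\beq\label{solved}
\frac{\omega_n}{\omega_N}\,d_N-d_n=\sum_{k=n+1}^Nw_k(\e_k+\eta_k).
\eeq
By Proposition~\ref{propupper} and~\eqref{eta}, for $k>n$ we have
\[
\e_k+\eta_k\leq\frac{19}{10}+\frac{11}{2\sqrt n}+\frac{V_{k-1}-V_k}4 .
\]
Since $V_k\geq0$ and the weights decrease, summation by parts gives
\[
\sum_{k=n+1}^Nw_k(V_{k-1}-V_k)\leq w_{n+1}V_n\leq\frac1{6\sqrt n} .
\]
So the right-hand side of~\eqref{solved} is at most $\frac{19}{10}+6/\sqrt n$.
In particular, the decreasing sequence $\chi_N=-d_N/N^{1/6}$ has a finite limit $\chi_\infty<0$.
Letting $N\to\infty$ and using $\omega_n\geq n^{1/6}$, we obtain
\beq\label{largen}
0<\ell_n-2\sqrt n-\chi_\infty n^{1/6}\leq|\chi_\infty|\,\omega_n-d_n\leq\frac{19}{10}+\frac6{\sqrt n} .
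\eeq

By Theorem~A, $\chi_\infty=\mu$. Thus~\eqref{largen} proves~\eqref{two} for $n>3600$.
For smaller~$n$ we write the quantity in~\eqref{two} as $(\chi_n-\mu)n^{1/6}$ and use Theorem~\ref{thm2}.
For $16\leq n\leq3600$ it is at most $4(\chi_{16}-\mu)<1.6$, and for $n\leq16$ it is at most $2(\chi_1-\mu)<1.6$.
\end{proof}

\section{Concluding remarks}\label{section6}

We have shown that $\ell_n$ satisfies a discrete form of the scaling equation $6n\ell'-\ell=4\sqrt n$ up to a controlled defect.
The lower bound on the defect in \S\,\ref{section4} gives the monotone convergence to the Tracy--Widom mean.
The upper bound in \S\,\ref{section5} gives an error term that is bounded uniformly in~$n$.
Theorems~\ref{thm1} and~\ref{thm2} and the estimate~\eqref{largen} do not depend on Theorem~A, so
they include a new proof that $\ell_n\sim2\sqrt n$. The method does not determine the constant~$\mu$.

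We do not expect the constants $0$ and $2$ in Theorem~\ref{thm3} to be optimal.
The expansion in~\cite{Bor} and the values in Appendix~\ref{appendixB} lead us to conjecture that
\beq
\frac12<\ell_n-2\sqrt n-\mu\,n^{1/6}\leq|\mu|-1,\qquad n\geq1,
\eeq
with equality only for $n=1$. Our proofs discard two quantities that such a refinement would need.
One is most of the term $R_n$ in~\eqref{Kupper}, and the other is the contribution of the lower rows to~\eqref{QV}.

\appendix

\section{An elementary inequality}\label{appendixA}

\begin{lemma}\label{lemelem}
For $a>0$ and $\rho\in\{0\}\cup[\frac12,1]$ we have
\beq\label{elem}
\frac{4a^2}{(a+\rho)(a+1)}-\frac{(a^2+\rho)(1+\rho)}4\leq\frac{19}{10}\,(1-\rho).
\eeq
\end{lemma}
\begin{proof}
For $\rho=0$ the claim is that $4/(a+1)+a^2/4\geq2.1$. Since $a^2/4\geq0.7a-0.49$, we have
\[
\frac4{a+1}+\frac{a^2}4\geq\frac4{a+1}+0.7(a+1)-1.19\geq2\sqrt{2.8}-1.19>2.1 .
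\]

Now let $\frac12\leq\rho\leq1$. Since $\rho(1+\rho)\geq3\rho-1$, the left-hand side of~\eqref{elem} is at most
\[
f(\rho):=\frac{4a^2}{(a+\rho)(a+1)}-\frac{a^2(1+\rho)+3\rho-1}4 .
\]
This function is convex in~$\rho$, so it suffices to show that $f(1)\leq0$ and $f(\frac12)\leq\frac{19}{20}$.
The first inequality holds because $4a^2/(a+1)^2\leq a\leq(a^2+1)/2$.
The second is equivalent to $(15a^2+43)(2a+1)(a+1)\geq320a^2$, that is, to
\[
\Bigl(30a^2+\frac{43}{a^2}\Bigr)+\Bigl(45a+\frac{129}a\Bigr)\geq219 .
\]
Here the left-hand side is at least $2\sqrt{1290}+2\sqrt{5805}>224$.
\end{proof}

\section{The first sixteen values}\label{appendixB}

By~\eqref{schensted}, $n!\,\ell_n=\sum_{|\lambda|=n}\lambda_1\,(n!/H(\lambda))^2$.
These integers begin with $1$, $3$, $12$, $58$, $335$, $2261$, $17465$, $152020$.
The table below is obtained by rounding the known exact values; see~\cite{BB} and~\cite[A003316]{OEIS}.

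\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$n$ & $\ell_n$ & $-\chi_n$ & $n$ & $\ell_n$ & $-\chi_n$\\
\hline
1 & 1.0000 & 1.0000 & 9 & 4.0594 & 1.3456\\
2 & 1.5000 & 1.1835 & 10 & 4.3350 & 1.3555\\
3 & 2.0000 & 1.2191 & 11 & 4.5989 & 1.3642\\
4 & 2.4167 & 1.2567 & 12 & 4.8524 & 1.3719\\
5 & 2.7917 & 1.2851 & 13 & 5.0967 & 1.3789\\
6 & 3.1403 & 1.3047 & 14 & 5.3328 & 1.3852\\
7 & 3.4653 & 1.3204 & 15 & 5.5615 & 1.3910\\
8 & 3.7703 & 1.3340 & 16 & 5.7835 & 1.3963\\
\hline
\end{tabular}
\end{center}

\end{document}
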